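\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Stable mode-locked kinks at every drive amplitude\\
in the ac driven and damped sine-Gordon lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Standing kinks in the ac driven sine-Gordon ring with coupling $\kappa$,
damping $\alpha>0$ and driving frequency $\omega$ are studied
analytically. It is proved that a stable mode-locked kink exists for
\emph{every} drive amplitude and every lattice size if
$\omega^2+\alpha^2>4(1+4\kappa)$. This condition holds whenever $\omega$
is at least twice the upper edge of the linear band. The kink is
asymptotically stable, except possibly at a discrete set of amplitudes.
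Under the same condition a mode-locked state can lose stability only
through a simple Floquet multiplier $+1$, so that destabilizing Hopf and
period-doubling bifurcations are impossible. For strongly discrete
lattices, $\kappa\le0.15$, the bound $4(1+4\kappa)$ is shown to be
optimal in both statements.
\end{abstract}

\section{Main abbreviations}

\begin{tabular}{ll}
$\circ$ DSG: Discrete sine-Gordon\qquad & $\circ$ FK: Frenkel-Kontorova\\
$\circ$ JJA: Josephson junction array\qquad & $\circ$ KR: Krein-Rutman
\end{tabular}

\section{Introduction}

The discrete sine-Gordon (DSG) equation, or Frenkel-Kontorova (FK) model,
describes dislocations in crystals and fluxons in Josephson junction
arrays (JJAs) \cite{fm,ust}. A weak ac bias makes a pinned kink oscillate
with the period of the drive. A basic question is how strong the bias can
be before this mode-locked regime is lost.

At low frequencies the kink is depinned or destroyed at a critical
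amplitude of order one or less \cite{mar,z12}. Zolotaryuk \cite{z13}
examined numerically the \emph{overband} case, in which the frequency lies
above the linear spectrum. On a ring of 30 sites he found stable standing
kinks at amplitudes about ten times larger, and he identified two
mechanisms of instability. One is a Hopf bifurcation, which fades as the
frequency grows. The other is a sequence of tangential bifurcations, which
opens narrow windows of instability. These windows agree with the
asymptotic theory for $\omega\gg1$ \cite{gk,kgp}, where the substrate
potential is multiplied by a Bessel function of the amplitude and changes
sign at its zeros.

The rigorous results known to us concern other regimes. Stable states can
be continued from the uncoupled limit when the coupling is sufficiently
small \cite{sm}. For strong damping the flow preserves a partial order
\cite{bm}, and the overdamped ac driven chain is well understood
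\cite{qin,sli}. Weakly damped flows have no such order. For a single damped
oscillator whose stiffness is below $(\omega^2+\alpha^2)/4$, stability is
decided by a topological index or by upper and lower solutions
\cite{ort,no}. That theory is the closest predecessor of the present work.
It relies on the phase space being a plane, where damping alone rules out a
Hopf bifurcation. For linear systems with many degrees of freedom and no
damping, there is Krein's theory of the central stability zone \cite{ys}.

The aim of this paper is to treat the lattice at arbitrary amplitude,
coupling, positive damping and size, under the single condition
\begin{equation}\label{cond}
\omega^2+\alpha^2>4(1+4\kappa).
\end{equation}
We prove that the Hopf mechanism is then absent (Theorem~\ref{t1}), and
that there is no critical amplitude for the existence of a stable standing
kink (Theorem~\ref{t2}). In particular, whenever one kink is inside an
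instability window, another kink is stable. For $\kappa\le0.15$ both
statements fail arbitrarily close to the boundary of (\ref{cond})
(Theorem~\ref{t3}).

Section~\ref{s:model} introduces the model and the notation.
Section~\ref{s:kinks} contains the three theorems and their proofs. The
last section compares them with the numerical observations and lists what
remains open.

\section{The model and its linearization}\label{s:model}

\subsection{The DSG equation}

We consider a ring of $N\ge3$ sites that carries one kink:
\begin{equation}\label{dsg}
\ddot\phi_n+\alpha\dot\phi_n-\kappa\Delta\phi_n+\sin\phi_n+A\cos\omega t=0,
\qquad \phi_{n+N}=\phi_n+2\pi .
\end{equation}
Here $\Delta\phi_n=\phi_{n+1}-2\phi_n+\phi_{n-1}$, the constants
$\kappa,\alpha,\omega$ are positive, and $A$ is real. The upper edge of the
linear band is $\omega_L(\pi)=\sqrt{1+4\kappa}$.

By a \emph{mode-locked state} we mean a solution of (\ref{dsg}) with the
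period $T=2\pi/\omega$. We call it an \emph{ordered kink} if
$\phi_n(t)\le\phi_{n+1}(t)$ for all $n$ and $t$. The profile of such a
state rises monotonically by $2\pi$ around the ring at every instant.

Spaces of continuous $T$-periodic functions carry the supremum norm. We
write $u\le v$ for the pointwise order, and $u\ll v$ if the inequality is
strict at every point.

\subsection{Linear stability and the Floquet multipliers}

Put $\gamma=(\omega^2+\alpha^2)/4$, so that (\ref{cond}) reads
$\gamma>1+4\kappa$. Small perturbations $\varepsilon_{n+N}=\varepsilon_n$ of
a state $\phi$ obey
\begin{equation}\label{lin}
\ddot\varepsilon+\alpha\dot\varepsilon+\gamma\varepsilon=B(t)\varepsilon,
\qquad B(t)=\gamma+\kappa\Delta-\operatorname{diag}\,[\cos\phi_n(t)] .
\end{equation}
By Liouville's formula, the product of the $2N$ Floquet multipliers of
(\ref{lin}) is $R^{2N}$, where $R=e^{-\alpha T/2}$. As in \cite{z13}, the
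circle $|\Lambda|=R$ is called the $R$-circle. The substitution
$\varepsilon=e^{(\lambda-\alpha/2)t}p(t)$ shows that $\Lambda=Re^{\lambda T}$
is a multiplier if and only if
\begin{equation}\label{floq}
D_\lambda p=Bp,\qquad D_\lambda=(\partial_t+\lambda)^2+\omega^2/4,
\end{equation}
has a nonzero $T$-periodic solution.

Two standard results will be used repeatedly.

\emph{The Krein-Rutman (KR) theorem} \cite{dei}. Consider a compact positive
operator on the continuous functions over a compact set. If its spectral
radius is positive, it is an eigenvalue with a nonnegative eigenfunction.
Suppose that some power of the operator makes every nonzero nonnegative
function strictly positive. Then the spectral radius is a positive,
algebraically simple eigenvalue, with a strictly positive eigenfunction and
eigenfunctional. No other eigenvalue has a nonnegative eigenfunction.

\emph{The reduction principle} \cite{carr}. Let a fixed point of a map in a
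smooth family have a simple multiplier $1$, with all other multipliers inside
the unit circle. Then there is a smooth family of one-dimensional local
center manifolds that contains all nearby fixed points. The fixed point is
stable, or asymptotically stable, if it is so within the center manifold.

\section{Kinks above twice the band edge}\label{s:kinks}

Condition (\ref{cond}) is assumed in Sections
\ref{s:scheme}--\ref{s:exist}.

\subsection{The analytical scheme}\label{s:scheme}

We first turn (\ref{floq}) into an integral equation. Let
$g(s)=(2/\omega)\sin(\omega s/2)$. This function is positive on $(0,T)$,
vanishes at the endpoints, and satisfies $g(T-s)=g(s)$. For $T$-periodic $p$
define
\[
(G_\lambda p)(t)=\int_0^T g(s)\,e^{\lambda(T/2-s)}p(t-s)\,ds,
\qquad z(\lambda)=2\cosh\frac{\lambda T}{2}.
\]
Two integrations by parts give $G_\lambda D_\lambda=z(\lambda)$, and direct
differentiation gives $D_\lambda G_\lambda=z(\lambda)$. Hence, for
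$\Re\lambda>0$,
\begin{equation}\label{char}
Re^{\lambda T}\ \text{is a multiplier}\iff
z(\lambda)\ \text{is an eigenvalue of}\ G_\lambda B .
\end{equation}

Because $\gamma>1+4\kappa$, we can write $B(t)=U(t)^{\top}U(t)$, where the
$2N\times N$ matrix $U$ has nonnegative entries:
\begin{equation}\label{fact}
(Up)_n=\sqrt{\gamma-4\kappa-\cos\phi_n(t)}\;p_n,\qquad
(Up)_{N+n}=\sqrt\kappa\,(p_n+p_{n+1}),\qquad 1\le n\le N .
\end{equation}
The diagonal and nearest-neighbor entries of $B$ are positive. For real
$\sigma$ the operator $(G_\sigma B)^N$ therefore makes nonzero nonnegative
functions strictly positive. By the KR theorem, the spectral radius
$r(\sigma)$ of $G_\sigma B$ is a simple eigenvalue with an eigenfunction
$p_\sigma\gg0$. Both depend smoothly on $\sigma$.

Positivity alone places the spectrum of $G_{\sigma+i\nu}B$ in the disk of
radius $r(\sigma)$. This is not enough, because $z(\sigma+i\nu)$ runs over an
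ellipse with the axis ratio $\tanh(\sigma T/2)$. The next lemma confines the
spectrum to an ellipse of exactly this shape. For Markov generators, a bound
of this type was conjectured by Uhl and Seifert \cite{us} and proved by
Kolchinsky, Ohga and Ito \cite{koi}, who also use Jensen's inequality. Our
kernel has complex phases and a continuous state space, so we give a direct
proof.

\begin{lemma}\label{l1}
Let $\lambda=\sigma+i\nu$ with $\sigma>0$, and put $a=\sigma T/2$.
\begin{itemize}
\item[(a)] Every eigenvalue $\zeta$ of $G_\lambda B$ satisfies
$(\Re\zeta)^2+(\Im\zeta)^2\coth^2a\le r(\sigma)^2$. The inequality is strict
if $\Im\zeta\ne0$.
\item[(b)] $r'(\sigma)<\frac T2\,r(\sigma)\tanh a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E=\{1,\dots,2N\}\times(\mathbb R/T\mathbb Z)$, a union of $2N$ circles,
and let $K_\lambda=UG_\lambda U^\top$. For $x=(j,t)$, $y=(k,t')$ and
$s=(t-t')\bmod T\in(0,T)$, the kernel of $K_\lambda$ is
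\[
K_\lambda(x,y)=W(x,y)e^{\lambda\tau(x,y)},\qquad
W=[U(t)U(t')^\top]_{jk}\,g(s),\qquad \tau=T/2-s .
\]
The function $W\ge0$ is symmetric in $x$ and $y$, while $\tau$ is
antisymmetric and $|\tau|<T/2$. For each pair $(j,k)$, either $W$ vanishes
identically or it is positive for all $t\ne t'$. The second case holds when
$j=k$.

The matrix $U$ is injective. Applying it to an eigenfunction of $G_\lambda B$
gives a continuous $v\not\equiv0$ with $K_\lambda v=\zeta v$. Write $w=|v|$,
$K=K_\sigma$, $r=r(\sigma)$ and $\psi=Up_\sigma$. Then $\psi\gg0$ and
$K\psi=r\psi$.

\emph{Step 1: a weight that balances the kernel.} Let $E'$ be the union of
the circles on which $w\not\equiv0$. There $Kw>0$. The operator
$d\mapsto K^\top(dw)/Kw$ on $C(E')$ is compact and positive. It preserves the
nonzero functional $d\mapsto\int d\,w\,Kw$, so its spectral radius is at
least $1$. Let $d\ge0$ be the corresponding KR eigenfunction. Its image is
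nonzero, so $dw\not\equiv0$. The preserved functional is thus positive on
$d$, and the eigenvalue equals $1$:
\begin{equation}\label{weight}
d\,Kw=K^\top(dw)\quad\text{on }E'.
\end{equation}
Set $d=0$ outside $E'$, normalize $\int d\,w^2=1$, and define
\[
J(x,y)=d(x)w(x)K(x,y)w(y).
\]
By (\ref{weight}), both marginals of $J$ equal $d\,w\,Kw$. Thus
\begin{equation}\label{bal}
\iint J(x,y)\,[f(y)-f(x)]=0
\end{equation}
for every $f$ that is integrable against this marginal. Equation
(\ref{weight}) also shows that on each circle $d$ is either identically zero
or strictly positive. Since its marginals agree, $J$ is carried by pairs of
circles of the second kind. We restrict the integrals below to these circles,
where $\ln d$ is bounded.

\emph{Step 2: symmetrization.} Put
\[
c=\sqrt{d(x)d(y)}\,w(x)w(y)W,\quad
b=\sigma\tau+\tfrac12\ln\frac{d(x)}{d(y)},\quad
\theta=\nu\tau+\arg v(y)-\arg v(x).
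\]
Then $J=ce^b$, the function $c$ is symmetric, and $b,\theta$ are
antisymmetric. Therefore
\begin{equation}\label{zeta}
\zeta=\int d\,\bar v\,K_\lambda v=\iint Je^{i\theta}
=\iint c\,(\cosh b\cos\theta+i\sinh b\sin\theta).
\end{equation}
Let $m=\iint J=\iint c\cosh b$ and $m_1=\iint c\,|\sinh b|$. Take
$f=\ln(\psi/w)$ on the set $w>0$. It is admissible in (\ref{bal}), since the
marginal is at most a constant times $w$. We obtain
\begin{equation}\label{mr}
r=\int d\,w^2\,\frac{K\psi}{\psi}\ge\iint Je^{f(y)-f(x)}
\ge\iint J\,[1+f(y)-f(x)]=m .
\end{equation}

\emph{Step 3: the ellipse.} If $m_1=0$, then $\zeta$ is real and
$|\zeta|\le m\le r$. Suppose that $m_1>0$. Equation (\ref{bal}) with
$f=\ln d$ gives
\[
\iint c\,b\sinh b=\iint Jb=\sigma\iint J\tau=\sigma\iint c\,\tau\sinh b<a\,m_1 .
\]
So $|b|$ has mean less than $a$ under the probability density
$c|\sinh b|/m_1$. On $(0,\infty)$ the function $\tanh$ is concave and
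increasing, and $\coth$ is convex and decreasing. Jensen's inequality yields
\begin{equation}\label{jen}
\iint c\sinh b\tanh b<m_1\tanh a,\qquad m>m_1\coth a .
\end{equation}
In particular, the first integral is less than $m\tanh^2a$. The
Cauchy-Schwarz inequality applied to (\ref{zeta}) now gives
\[
(\Re\zeta)^2\le m\iint c\cosh b\cos^2\theta,\qquad
(\Im\zeta)^2\le m\tanh^2a\iint c\cosh b\sin^2\theta .
\]
The second inequality is strict if $\Im\zeta\ne0$. Multiplying it by
$\coth^2a$, adding the first, and using (\ref{mr}) proves (a).

For (b), take $\lambda=\sigma$ and $v=\psi$. By (\ref{weight}), the product
$d\,\psi$ is then a left eigenfunction of $K$ for the eigenvalue $r$.
Differentiate $K_\sigma\psi=r\psi$ in $\sigma$ and pair the result with
$d\,\psi$. This gives $r'=\iint J\tau\le Tm_1/2$. By (\ref{jen}) and
(\ref{mr}) we have $m_1<r\tanh a$, which is also true when $m_1=0$.
\end{proof}

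\subsection{Floquet spectrum and the possible bifurcations}

Define $\rho(\sigma)=r(\sigma)/z(\sigma)$ for $\sigma>0$. The unit circle
corresponds to $\sigma=\alpha/2$. On $T$-periodic functions,
\[
\cG:=(\partial_t^2+\alpha\partial_t+\gamma)^{-1}=G_{\alpha/2}/z(\alpha/2).
\]
Hence $\rho_\phi:=\rho(\alpha/2)$ is the spectral radius of $\cG B$.

\begin{theorem}\label{t1}
Assume (\ref{cond}), and let the functions $\phi_n(t)$ in (\ref{lin}) be
continuous and $T$-periodic. Then either all multipliers lie on the
$R$-circle, or there is a real, positive, algebraically simple multiplier
that strictly exceeds the moduli of all the others. Moreover:
\begin{itemize}
\item[(i)] if $\rho_\phi<1$, all multipliers lie inside the unit circle;
\item[(ii)] if $\rho_\phi=1$, then $\Lambda=1$ is a simple multiplier and all
the others lie inside the unit circle;
\item[(iii)] if $\rho_\phi>1$, there is a real multiplier $\Lambda>1$.
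\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{l1}(b) says that $\rho'<0$. Also
$\rho(\sigma)\le\|B\|/(\sigma^2+\omega^2/4)$, which tends to zero as
$\sigma\to\infty$.

If no multiplier lies outside the $R$-circle, then all lie on it, because
their product is $R^{2N}$. Otherwise let $\Lambda=Re^{(\sigma+i\nu)T}$ be any
multiplier with $\sigma>0$. By (\ref{char}), Lemma~\ref{l1}(a) applies to
\[
\zeta=z(\sigma+i\nu)=2\cosh a\,\cos\frac{\nu T}2+2i\sinh a\,\sin\frac{\nu T}2 .
\]
It gives $\rho(\sigma)\ge1$. The inequality is strict unless
$\sin(\nu T/2)=0$, that is, unless $\Lambda>0$. Hence the equation
$\rho(\sigma_*)=1$ has a unique root, this root satisfies $\sigma_*\ge\sigma$,
and $\sigma_*>\sigma$ unless $\Lambda=\Lambda_*:=Re^{\sigma_*T}$. By
(\ref{char}), $\Lambda_*$ is a multiplier, and it is strictly dominant.

By the KR theorem, the eigenspace of $\Lambda_*$ is one-dimensional. A Jordan
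block would give a solution $e^{(\sigma_*-\alpha/2)t}(tp+p_1)$ of (\ref{lin}),
with $p=p_{\sigma_*}$ and $p_1$ periodic. Then $Dp_1+D'p=Bp_1$, where primes
denote $\sigma$-derivatives at $\sigma_*$. Apply $G$ and use $GD'=z'-G'D$:
\[
zp_1+z'p-G'Bp=GBp_1 .
\]
Let $\ell$ be the eigenfunctional of $GB$ for $r=z$, with $\ell(p)=1$. It
gives $z'=\ell(G'Bp)=r'$, which contradicts $\rho'<0$. So $\Lambda_*$ is
algebraically simple.

Statements (i)--(iii) follow by comparing the root of $\rho=1$, if there is
one, with $\alpha/2$.
\end{proof}

Thus, whichever parameter is varied within the region (\ref{cond}), a
mode-locked state can lose stability only through a single multiplier at $+1$.

\subsection{Existence of stable kinks}\label{s:exist}

\begin{theorem}\label{t2}
Assume (\ref{cond}). For every $N\ge3$ and every $A\in\mathbb R$,
Eq.~(\ref{dsg}) has a Lyapunov stable mode-locked kink with
$\phi_n(t)<\phi_{n+1}(t)$ for all $n$ and $t$. For fixed
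$N,\kappa,\alpha,\omega$, this kink can be chosen asymptotically stable for
all $A$ outside a set that is finite in every bounded interval.
\end{theorem}

We use an order on periodic functions, which is available even though the
flow is not monotone. The mode-locked states are the fixed points of
\[
F(\phi)=\cG\,[\gamma\phi+\kappa\Delta\phi-\sin\phi-A\cos\omega t]
\]
on the affine space of continuous $T$-periodic arrays with
$\phi_{n+N}=\phi_n+2\pi$. The map $F$ is compact and real analytic, and its
derivative is $\cG B$. Hence $\phi\le\chi$ implies $F\phi\le F\chi$. If in
addition $\phi\ne\chi$, then $F^N\phi\ll F^N\chi$. The map $F$ commutes with
\[
(S\phi)_n(t)=\phi_{n+1}(t)\qquad\text{and}\qquad
(I\phi)_n(t)=-\phi_{-n}(t+T/2).
\]
The involution $I$ reverses the order. It is the symmetry whose breaking
produces the kink ratchet \cite{zs}. An ordered kink satisfies
$\phi\le S\phi$ and $\phi\ne S\phi$, and therefore $\phi\ll S\phi$.

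A fixed point $\phi$ of $F$ will be called
\begin{itemize}
\item \emph{repelling above} if there are $\chi\gg\phi$, arbitrarily close to
$\phi$, with $F\chi\gg\chi$;
\item \emph{repelling below} if there are $\chi\ll\phi$, arbitrarily close to
$\phi$, with $F\chi\ll\chi$;
\item \emph{neutral} if $\rho_\phi=1$ and $\phi$ is not an isolated fixed
point.
\end{itemize}
These notions refer to $F$. Theorem~\ref{t1} connects them with the actual
dynamics.

\begin{lemma}\label{l2}
A neutral state is a Lyapunov stable solution of (\ref{dsg}). A state that is
not neutral, and is repelling neither above nor below, is asymptotically
stable.
\end{lemma}

\begin{proof}
Denote the state by $\phi^*$. Let $p\gg0$ and $\ell$ be the KR eigenfunction
and eigenfunctional of $\cG B$, with $\ell(p)=1$. If $\rho_{\phi^*}<1$, the
state is asymptotically stable by Theorem~\ref{t1}. If $\rho_{\phi^*}>1$, it
is repelling on both sides, since
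$F(\phi^*+sp)-(\phi^*+sp)=s(\rho_{\phi^*}-1)p+o(s)$.

Let $\rho_{\phi^*}=1$. Add a constant force $\beta$ to the right-hand side of
(\ref{dsg}), and consider the system
\begin{equation}\label{curve}
\phi=F\phi+\beta/\gamma,\qquad \ell(\phi-\phi^*)=s .
\end{equation}
Its linearization in $(\phi,\beta)$ is Fredholm of index zero. It is
injective, because $\ell(1)>0$ and the kernel of $1-\cG B$ is spanned by $p$.
By the implicit function theorem, all solutions near $(\phi^*,0)$ form an
analytic curve $(\phi(s),\beta(s))$ with $\phi'(0)=p$. The curve also depends
analytically on $A$.

By Theorem~\ref{t1}(ii), the reduction principle applies to the time-$T$ map
with the parameter $\beta$. Write the reduced map as $x\mapsto x+h(x,\beta)$,
with $x=0$ corresponding to $\phi^*$.

If $\phi^*$ is neutral, then $\beta(s)\equiv0$ by analyticity. The fixed
points $\phi(s)$ fill a neighborhood of $x=0$ in the center manifold. So
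$h(x,0)=0$ there, and $\phi^*$ is stable.

Otherwise $\beta\not\equiv0$. We have $F\phi(s)-\phi(s)=-\beta(s)/\gamma$, and
$\phi^*$ is repelling on neither side. Hence $s\beta(s)>0$, and by analyticity
$\beta'(s)>0$, for small $s\ne0$. Differentiation of (\ref{curve}) gives
\[
(1-\cG B)\phi'(s)=\beta'(s)/\gamma\gg0,\qquad \phi'(s)\gg0,
\]
with $B$ evaluated at $\phi(s)$. Applying the KR eigenfunctional shows that
$\rho_{\phi(s)}<1$. By Theorem~\ref{t1}(i), all multipliers of $\phi(s)$ are
inside the unit circle.

Fix a small $x_0>0$. For all sufficiently small $\beta\ne0$, the function
$h(\cdot,\beta)$ thus has exactly one zero in $[-x_0,x_0]$. This zero is
interior, and $\partial_xh<0$ there. It follows that
$h(-x_0,\beta)>0>h(x_0,\beta)$. Let $\beta\to0$. Since $x=0$ is an isolated
zero of $h(\cdot,0)$, we get $x\,h(x,0)<0$ for small $x\ne0$. The reduced map
is increasing near $x=0$, so this fixed point is asymptotically stable.
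\end{proof}

The next lemma will show that neutral kinks are exceptional.

\begin{lemma}\label{l3}
For $A=0$, every mode-locked state is independent of time and isolated.
\end{lemma}

\begin{proof}
The energy balance gives $\alpha\int_0^T\sum_n\dot\phi_n^2\,dt=0$. So the
state is static and solves $\kappa\Delta\phi_n=\sin\phi_n$. Put
$\delta_n=\phi_{n+1}-\phi_n$. In the coordinates
$(e^{i\phi_1},\delta_1,\dots,\delta_{N-1})$, the complex solutions of these
equations form an analytic subset $V$ of
$(\mathbb C\setminus\{0\})\times\mathbb C^{N-1}$.

Let $|\delta|$ be the Euclidean norm of $(\delta_1,\dots,\delta_N)$. On $V$ we
have $\sinh|\Im\phi_n|\le|\sin\phi_n|\le2\kappa|\delta|$. Consequently the
sublevel sets of $|\delta|$ in $V$ are compact, and
\[
\Re\sum_n\delta_n^2\ge|\delta|^2-8N\operatorname{arsinh}^2(2\kappa|\delta|)
\to\infty\qquad\text{as }|\delta|\to\infty .
\]
The modulus of the holomorphic function $\exp(-\sum_n\delta_n^2)$ therefore
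attains its maximum on each irreducible component of $V$. By the maximum
principle, the function is constant on the component, which is then compact.
A compact irreducible analytic subset of a domain in $\mathbb C^N$ is a point
\cite{chi}. So $V$ is discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
\emph{Step 1: a symmetric kink.} Let
$\mu_\phi(t)=N^{-1}\sum_{n=1}^N(\phi_n-2\pi n/N)$. If $\phi\le S\phi$, then
\begin{equation}\label{width}
|\phi_n-2\pi n/N-\mu_\phi|\le2\pi .
\end{equation}
If $I\phi=\phi$, then $\mu_\phi(t+T/2)=-\mu_\phi(t)$. The operator $\gamma\cG$
is a convolution with a probability density that is positive on $(0,T)$. On
functions that change sign under a shift by $T/2$, it therefore has a norm
$k<1$. Summation over $n$ removes the Laplacian, so
\[
\|\mu_{F\phi}\|\le k\|\mu_\phi\|+(1+|A|)/\gamma .
\]
Thus $F$ maps the set
\[
\Big\{\phi:\ \phi\le S\phi,\ \ I\phi=\phi,\ \
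\|\mu_\phi\|\le\frac{1+|A|}{\gamma(1-k)}\Big\}
\]
into itself. This set is closed, convex and bounded, and it contains
$\phi_n=2\pi n/N$. Schauder's theorem gives an ordered kink
$\phi^0=I\phi^0$.

\emph{Step 2: a stable kink.} If there is a neutral ordered kink, it is stable
by Lemma~\ref{l2}. Suppose that there is none. We construct an asymptotically
stable kink by a monotone iteration in the manner of Dancer and Hess
\cite{dh}. Note that every fixed point with $\phi^0\le\phi\le S\phi^0$ is
ordered, since $\phi\le S\phi^0\le S\phi$.

Because $I\phi^0=\phi^0$, the kink $\phi^0$ is repelling either on neither side
or on both. In the first case Lemma~\ref{l2} applies. In the second case
$S\phi^0$ is repelling below. We can then choose $\chi^+$ with
$\phi^0\ll\chi^+\ll S\phi^0$ and $F\chi^+\ll\chi^+$.

Suppose that a fixed point $\phi^j$ with $\phi^0\le\phi^j\ll\chi^+$ is
repelling above. Choose $\chi$ with $\phi^j\ll\chi\ll\chi^+$ and
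$F\chi\gg\chi$. The iterates of $\chi$ increase and are precompact. They
converge to a fixed point $\phi^{j+1}$ with $\chi\ll\phi^{j+1}\ll\chi^+$. This
point is not repelling below. Indeed, any $\chi'$ with
$\chi\le\chi'\ll\phi^{j+1}$ and $F\chi'\le\chi'$ would bound all the iterates
of $\chi$ from above. If $\phi^{j+1}$ is not repelling above, it is
asymptotically stable by Lemma~\ref{l2}. Otherwise we repeat the construction.

The process must stop. If it did not, the $\phi^j$ would increase to an
ordered kink $\phi^\infty$. The positive functions
$\eta_j=(\phi^\infty-\phi^j)/\|\phi^\infty-\phi^j\|$ would satisfy
$\eta_j=\cG B\eta_j+o(1)$, with $B$ evaluated at $\phi^\infty$. By
compactness, a subsequence would converge to a nonnegative eigenfunction with
the eigenvalue $1$. Then $\rho_{\phi^\infty}=1$, so $\phi^\infty$ would be
neutral, contrary to our assumption.

\emph{Step 3: the exceptional amplitudes.} Let $\mathcal A$ be the set of
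amplitudes at which a neutral ordered kink exists. We show that $\mathcal A$
has no accumulation point. Suppose that distinct $A_j\in\mathcal A$ tend to
$A_*$, and let $\phi^j$ now denote the corresponding neutral kinks.

Summing (\ref{dsg}) over $n$ gives $|\ddot\mu+\alpha\dot\mu|\le1+|A_j|$ for
$\mu=\mu_{\phi^j}$. By periodicity, $|\dot\mu|\le(1+|A_j|)/\alpha$. In view of
(\ref{width}), the $\phi^j$ are bounded after multiples of $2\pi$ are
subtracted. Since $F$ is compact, a subsequence converges to an ordered kink
$\phi^*$ at $A=A_*$, and $\rho_{\phi^*}=1$.

Let $\phi(s,A)$, $\beta(s,A)$ be the analytic solution of (\ref{curve}) on a
small rectangle centered at $(0,A_*)$. For large $j$ the function
$\beta(\cdot,A_j)$ has a non-isolated zero, so it vanishes identically. By
analyticity in $A$, we get $\beta\equiv0$. For $A$ near $A_*$ and small $s$,
the states $\phi(s,A)$ are thus ordered kinks, and
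$\cG B\,\partial_s\phi=\partial_s\phi\gg0$. All of them are neutral. Hence
$\mathcal A$ contains a neighborhood of $A_*$.

The set of accumulation points of $\mathcal A$ is therefore open, closed and
contained in $\mathcal A$. By Lemma~\ref{l3} it does not contain $0$, so it is
empty.
\end{proof}

\subsection{Optimality of the frequency bound}

Below twice the band edge, the drive can resonate with the sum of two normal
frequencies. We show that this resonance can leave the ring without any stable
ordered kink.

\begin{theorem}\label{t3}
Let $0<\kappa\le0.15$. For every sufficiently large even $N$ there are
$\Gamma_N>0$ and $\omega_N<2\sqrt{1+4\kappa}$, with
$\omega_N=2\sqrt{1+4\kappa}-O(1/N)$, such that the following holds. If
$\omega=\omega_N$, $A>0$ is sufficiently small, and $0<\alpha\le\Gamma_NA$,
then every ordered kink is linearly unstable. One of them has a pair of
non-real multipliers outside the unit circle and no positive multiplier.
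\end{theorem}

In particular, for these $\kappa$ the right-hand side of (\ref{cond}) cannot be
replaced by a smaller number independent of $N$, either in Theorem~\ref{t1} or
in Theorem~\ref{t2}.

\begin{proof}
\emph{Step 1: static kinks.} An ordered static kink has
$|\sin\phi_n|=\kappa|\Delta\phi_n|\le2\pi\kappa$. Since
$4\kappa^2(1+\pi^2)<1$, it follows that $|\cos\phi_n|>2\kappa$. Consider the
Hessian of the energy, $H=-\kappa\Delta+\operatorname{diag}(\cos\phi_n)$. If
some $\cos\phi_n$ is negative, then $H_{nn}<0$, and $H$ has a negative
eigenvalue.

If all cosines are positive, a lattice translation places the kink in the cube
$|\phi_n-2\pi|<\pi/2$, $1\le n\le N$. There $H$ is positive definite, so the
cube contains at most one static solution $\phi^s$. This solution exists and is
strictly ordered, by Theorem~\ref{t2} with $A=0$ and any large $\omega$.
Uniqueness gives $\phi^s_{N+1-n}=4\pi-\phi^s_n$. Thus $\sin\phi^s_n$ is odd
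under the reflection $n\mapsto N+1-n$, and it is negative for $1\le n\le N/2$.
From now on $H$ is evaluated at $\phi^s$. Its eigenvalues $\Omega^2$ lie in
$(0,1+4\kappa)$.

\emph{Step 2: two modes near the band edge.} For even $N$, the substitution
$e_n=(-1)^nu_n$ turns $He=\Omega^2e$ into
\[
(-\kappa\Delta+1-\cos\phi^s_n)\,u=(1+4\kappa-\Omega^2)\,u .
\]
Let $u^{1}$ be the normalized ground state, and $u^{2}$ the normalized lowest
odd state. By the Perron-Frobenius theorem, $u^1$ is simple, even and positive.
The same theorem on the half ring shows that $u^2$ is simple among the odd
states and can be taken positive for $1\le n\le N/2$. Denote the corresponding
modes by $e^1,e^2$ and their frequencies by $\Omega_1>\Omega_2$. Here
$\Omega_1$ is the largest frequency. Set $\omega=\omega_N=\Omega_1+\Omega_2$.

Summing the static equation over each half of the ring gives
\[
\sum_{n=1}^N(1-\cos\phi_n^s)\le\sum_{n=1}^N|\sin\phi_n^s|\le4\pi\kappa .
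\]
The odd trial vector $u_n=\sin[2\pi(n-\frac12)/N]$ then yields
\[
1+4\kappa-\Omega_2^2\le4\kappa\sin^2(\pi/N)+8\pi\kappa/N .
\]
This proves the estimate of $\omega_N$. We take $N$ so large that
$\omega^2>2+4\kappa$.

\emph{Step 3: the resonance.} All normal frequencies lie in $(0,\omega)$. By
the implicit function theorem, for small $A$ and $\alpha$ there is a unique
mode-locked state near $\phi^s$. It is ordered, and
\[
\phi=\phi^s+A\,\xi\cos\omega t+O(A^2+\alpha A),\qquad
\xi=(\omega^2-H)^{-1}\mathbf 1,
\]
where $\mathbf 1=(1,\dots,1)$. The vector $\xi$ is even. It is also positive.
Indeed, $\omega^2\xi-\mathbf 1=(\omega^2-H)^{-1}\cos\phi^s$ has maximum norm at
most $(\omega^2-1-4\kappa)^{-1}<1$.

Put $C=\operatorname{diag}(\xi_n\sin\phi^s_n)$. Every term of the sum
\[
C_{12}=e^1\cdot Ce^2=\sum_n\xi_n\sin\phi_n^s\,u^1_nu^2_n
\]
is negative. Hence $\Gamma_N:=|C_{12}|/(4\sqrt{\Omega_1\Omega_2})$ is positive.
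For $\alpha\le\Gamma_NA$, the function $y=e^{\alpha t/2}\varepsilon$ obeys
\[
\ddot y+Hy=[A\,C\cos\omega t+O(A^2)]\,y .
\]
At $A=0$ this equation has the semisimple multiplier
$\Lambda_0=e^{i\Omega_1T}=e^{-i\Omega_2T}$. It is not real, because
$1/2<\Omega_1/\omega<1$. Only the signed frequencies $\Omega_1$ and $-\Omega_2$
contribute to it. Any further mode with the frequency $\Omega_2$, orthogonal to
$e^2$, has the parity of $e^1$. Since $C$ is odd, such a mode decouples at first
order.

Write $y=a_1e^1\exp(i\Omega_1t)+a_2e^2\exp(-i\Omega_2t)$. By variation of
constants, the monodromy matrix reduced to the amplitudes $(a_1,a_2)$ is
\[
\Lambda_0\left[1+\frac{ATC_{12}}{4i}
\begin{pmatrix}0&1/\Omega_1\\-1/\Omega_2&0\end{pmatrix}+O(A^2)\right].
\]
The first-order term has the simple eigenvalues $\pm\Gamma_NAT$. So (\ref{lin})
has a multiplier $\Lambda=R\Lambda_0[1+\Gamma_NAT+O(A^2)]$. For small $A$ it is
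not real, and
\[
|\Lambda|=1+(\Gamma_NA-\alpha/2)\,T+O(A^2)>1 .
\]
All multipliers are close to the points $e^{\pm i\Omega T}\ne1$ of the unit
circle, so none is positive.

\emph{Step 4: all other ordered kinks.} Let $\tilde\phi$ be the deviation of a
mode-locked state from its time average. Multiply (\ref{dsg}) by
$\tilde\phi_n$, sum over $n$, and integrate over a period. In $L^2$ norms,
\[
\omega^2\|\tilde\phi\|^2\le\|\dot\phi\|^2
\le(1+4\kappa)\|\tilde\phi\|^2+A\sqrt{NT}\,\|\tilde\phi\| .
\]
Hence $\|\dot\phi\|=O(A)$, uniformly in $\alpha$. Any sequence of ordered kinks
with $A\to0$ and $\alpha\le\Gamma_NA$ therefore has a subsequence that converges
uniformly, modulo $2\pi$, to an ordered static kink.

If the Hessian of the limit has a negative eigenvalue, the limit has a
multiplier greater than $1$, and the late members of the subsequence are
unstable by continuity. Otherwise the limit is a translate of $\phi^s$. The late
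members are then translates of the unstable state of Step~3. So all ordered
kinks are unstable when $A$ is small.
\end{proof}

\section{Discussion and conclusions}

In the region (\ref{cond}) the driven DSG ring has a stable mode-locked kink at
every amplitude, however weak the damping. The order-of-magnitude increase of
the stability range reported in \cite{z13} thus becomes unlimited above an
explicit frequency of order one. No expansion in $\kappa$, $\alpha$, $A$ or
$1/\omega$ is involved. The result also covers the amplitudes at which the
leading averaged potential of \cite{gk,kgp} vanishes.

For the values $\kappa=\alpha=0.1$ used in \cite{z13}, the condition is
$\omega>\sqrt{5.59}\approx2.364$. The Hopf instabilities found there at
$\omega=1.3$ and $\omega=2$ lie below this value. So does the non-destabilizing
collision of multipliers at $\omega=2.1$. At $\omega=2.5$, where the Hopf
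``bubble'' was reported to be hardly visible, Theorem~\ref{t1} shows that no
complex multiplier can be the first to leave the $R$-circle. Tangential
bifurcations remain possible. By Theorem~\ref{t2} they can change which kink is
stable, but they cannot remove all stable kinks.

The harmonic form of the bias is not essential. Theorem~\ref{t1} holds for any
continuous $T$-periodic bias. The proof of Theorem~\ref{t2} needs, in addition,
only that the bias changes sign after half a period.

Some questions remain open. We do not claim that the stable kink depends
continuously on $A$, and we do not estimate its width or its basin of
attraction. At an exceptional amplitude of Theorem~\ref{t2}, the kink belongs to
a continuous family of stable kinks; we do not know whether such amplitudes
occur. Finally, the optimality of (\ref{cond}) is proved only for
$\kappa\le0.15$, in the limit of weak damping and long rings. At a fixed
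$\alpha$ or $N$, lower frequencies may suffice.

\end{document}
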